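\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ppn}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\HH}{\mathbb H}\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\sle}{\mathrm{SLE}}\newcommand{\ep}{\varepsilon}
\newcommand{\size}{\operatorname{size}}
\newcommand{\imag}{\operatorname{Im}}\newcommand{\real}{\operatorname{Re}}

\title{Conformal invariance from a harmonic measure bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

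\begin{document}
\maketitle

\begin{abstract}
Consider a random curve, defined in every simply connected planar domain,
which has the domain Markov property, depends continuously on the domain,
and is invariant under translations and dilations. We prove that it is an
$\sle_\kappa$ if and only if it has a nonconstant martingale observable
which is Lipschitz in the starting point with respect to harmonic measure.
For monotone observables, H\"older continuity of every order less than one
is enough. Conformal invariance, rotational invariance and reversibility
are not assumed, and the observable does not have to be computed.

A version for lattice curves does not assume that a scaling limit exists.
It applies to percolation on any periodic planar lattice with the
box-crossing property. If the exit distribution of the interface is
bounded by harmonic measure to the power $1-o(1)$, then the interface
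converges to $\sle_6$ outside a set of mesh sizes of logarithmic density
zero.
\end{abstract}

\noindent\textit{MSC:} Primary 60J67; secondary 30C35, 60K35.\\
\textit{Keywords:} Schramm--Loewner evolutions, domain Markov property,
harmonic measure, rigidity.

\section{Introduction}

Schramm \cite{Sch00} showed that a random planar curve with the domain
Markov property and a conformally invariant law must be an $\sle_\kappa$.
For a lattice interface the Markov property is usually immediate, and the
difficulty lies in conformal invariance. This has been established for
loop-erased random walk and the uniform spanning tree \cite{LSW04}, site
percolation on the triangular lattice \cite{Smi01}, level lines of the
Gaussian free field \cite{SS09} and the Ising model \cite{CDHKS}. Recent
preprints treat the square-lattice random-cluster models with $1\le q\le4$
\cite{ADHLM,OAI1} and crossing probabilities in Voronoi percolation
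\cite{OAI2}. Each of these arguments uses some exact structure of the model.

The standard strategy has two parts (see \cite{Smi06}). First one computes
the scaling limit of a martingale observable, which identifies the Loewner
driving function. Then one passes from driving functions to curves.
Sheffield and Sun \cite{ShSu} and Kemppainen and Smirnov \cite{KS} replaced
the second part by general theorems, and both papers single out the first
part as the main obstacle. This article gives a general theorem for the
first part. We show that an upper bound on the observable can take the
place of its computation.

\begin{theorem}\label{thm:intro}
Suppose that a random chordal Loewner chain is given in every simply
connected domain with two marked prime ends. Assume that these laws have
the domain Markov property, are continuous in the Carath\'eodory topology,
and are invariant under translations and dilations. Then they are the laws
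of $\sle_\kappa$ for some $\kappa\ge0$ if and only if there is a
nonconstant martingale observable which, when the starting point is moved
along a boundary arc, changes by at most a constant times the harmonic
measure of the arc.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. It also shows that the
best H\"older exponent of a nonconstant monotone observable, which is at
most one, can equal one only for $\sle$. In this sense conformal invariance
is equivalent to the extremal value of a single exponent, and this value
does not depend on $\kappa$. Theorem~\ref{thm:lattice} is the lattice
version. Theorem~\ref{thm:perc} specializes it to percolation, where we
verify every hypothesis except the bound itself. These results are
criteria: we do not prove the bound for any model whose scaling limit was
previously unknown.

The belief that scale invariance should imply conformal invariance goes
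back to Polyakov \cite{Pol}, and is normally stated with rotational
invariance as a hypothesis. Here rotational invariance is part of the
conclusion. In spirit, the closest earlier results are the rigidity
theorems of Mostow \cite{Mos}, Bowen \cite{Bow} and Zdunik \cite{Zdu}, in
which a mild regularity property of a self-similar object forces it to be
conformal. The idea of exploiting regularity by passing to small scales
comes from that work. The main step below is a probabilistic construction
that turns any drift of the driving function into a failure of Lipschitz
continuity.

The rest of this section contains the definitions and the statements.
Section~\ref{sec:ex} gives two counterexamples. Section~\ref{sec:mart}
shows that a family whose driving function has no drift is an $\sle$, and
Section~\ref{sec:drift} shows that the bound excludes drift.
Section~\ref{sec:lattice} treats lattice curves and Section~\ref{sec:perc}
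treats percolation.

\subsection{Loewner evolutions}

We refer to \cite{Law,Pom} for the following facts, and for the Koebe
distortion theorem and the Beurling estimate. Let $\HH$ be the upper
half-plane, $\D$ the open unit disc, and $D(z,r)$ the open disc of radius
$r$ about $z$. A \emph{hull} is a bounded, relatively closed set
$K\subset\HH$ such that $\HH\setminus K$ is a simply connected domain. We
write $g_K\colon\HH\setminus K\to\HH$ for the conformal map with
$g_K(z)=z+o(1)$ at infinity. For hulls $K,B$ let $K*B=K\cup g_K^{-1}(B)$,
so that $g_{K*B}=g_B\circ g_K$. If $B\subset D(m,r)$ with $m\in\R$, then
\begin{equation}\label{eq:rad}
|g_B(z)-z|\le3r,\qquad |g_B(m\pm r)-m|\le 2r .
\end{equation}
If $B$ has height at most $r$, meaning that $\imag z\le r$ on $B$, then
\begin{equation}\label{eq:height}
\imag z-r\le\imag g_B(z)\le\imag z .
\end{equation}

Let $\cC$ be the space of continuous functions $W\colon[0,\infty)\to\R$
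with $W_0=0$, under locally uniform convergence. For $W\in\cC$, the Loewner
equation $\partial_tg_t=2/(g_t-W_t)$, $g_0(z)=z$, defines hulls $L_t$ with
$g_t=g_{L_t}$. For $y>0$ put
\[
\tau_y=\inf\Bigl\{t: t+\max_{s\le t}W_s^2=y^2\Bigr\},\qquad \tau=\tau_1 .
\]
The expression in braces is strictly increasing in $t$, so $\tau_y$ and
$W_{\tau_y}$ are bounded continuous functions on $\cC$. Points of $L_t$
satisfy $|\real z|\le\max_{s\le t}|W_s|$ and $\imag z\le2\sqrt t$. Hence
$L_{\tau_y}\subset\overline{D(0,2y)}$.

\subsection{Families of curves}

Let $\cU$ be the space of univalent functions $f\colon\HH\to\C$, under
locally uniform convergence. A map $f$ represents the domain $f(\HH)$ with
starting prime end $f(0)$ and target prime end $f(\infty)$. The maps
$f(y\,\cdot)$, $y>0$, represent the same marked domain, and convergence in
$\cU$ is Carath\'eodory convergence of marked domains. Put
$\size f=|f'(i)|$. The maps with $f(i)=0$ and with size in a given compact
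subset of $(0,\infty)$ form a compact set. For $W\in\cC$ let
\[
f_t(z)=f\circ g_t^{-1}(z+W_t).
\]
This represents the marked domain that remains at time $t$. It is jointly
continuous in $(f,W,t)$.

\begin{defn}
A \emph{Markov family} is a weakly continuous map $f\mapsto P_f$ from $\cU$
to probability measures on $\cC$ such that:
\begin{enumerate}
\item[(i)] if $W$ has law $P_f$, then $(y^{-1}W_{y^2t})_t$ has law
$P_{f(y\,\cdot)}$;
\item[(ii)] $P_{f+z}=P_f$ for all $z\in\C$;
\item[(iii)] under $P_f$, the conditional law of $(W_{t+s}-W_t)_s$ given
$W|_{[0,t]}$ is $P_{f_t}$.
\end{enumerate}
For $s>0$ define $(S_sP)_f=P_{sf}$. The family is \emph{scale invariant} if
$S_sP=P$ for all $s$. It \emph{is} $\sle_\kappa$ if every $P_f$ is the law
of $\sqrt\kappa$ times a standard Brownian motion.
\end{defn}

Condition (i) says that the law of the Loewner chain depends only on the
marked domain. We do not assume that the chain is generated by a curve.
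By continuity, (iii) extends to finite stopping times. Note that
Carath\'eodory convergence ignores whatever lies behind a closing neck,
even if the target lies there. Continuity is therefore also a weak
locality assumption.

We give the set of Markov families the topology of locally uniform
convergence on $\cU$. The map $(P,f)\mapsto P_f$ is then jointly
continuous. We call $P$ \emph{tame} if $\{S_sP:s>0\}$ is relatively
compact. Scale invariant families are tame.

\subsection{Observables}

An observable only has to be defined for local modifications of one domain.
Fix $f_0\in\cU$ and put $\Phi_K=f_0\circ g_K^{-1}$. Let $\Sigma$ be the set
of pairs $(K,x)$, where $K$ is a hull with $\overline K\subset\D$ and
$g_K(-1)<x<g_K(1)$. The pair stands for the marked domain
$f_{K,x}=\Phi_K(x+\cdot)$. We write $(K_n,x_n)\to(K,x)$ if
$g_{K_n}^{-1}\to g_K^{-1}$ locally uniformly and $x_n\to x$. Lebesgue
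measure in the variable $x$ is harmonic measure in $f_0(\HH\setminus K)$
seen from the target, normalized independently of $K$. It is uniformly
comparable to harmonic measure seen from $f_0(2i)$.

Suppose that $g_K^{-1}(\HH\cap\overline{D(x,2y)})$ has closure in $\D$. A
\emph{run of scale $y$} from $(K,x)$ samples $W$ from $P_{f_{K,x}}$ and
replaces $(K,x)$ by
\[
(K',x')=\bigl(K*(x+L_{\tau_y}),\ x+W_{\tau_y}\bigr)\in\Sigma .
\]

\begin{defn}
An \emph{observable} of $P$ is a bounded continuous function
$u\colon\Sigma\to\R$, for some choice of $f_0$, such that
$\E\,u(K',x')=u(K,x)$ for every run. It is
\begin{itemize}
\item \emph{nonconstant} if $u(K,\cdot)$ is nonconstant for some $K$;
\item \emph{$\alpha$-H\"older} if
$|u(K,x)-u(K,x')|\le C|x-x'|^\alpha$ on $\Sigma$ for some $C$, and
\emph{Lipschitz} if this holds with $\alpha=1$;
\item \emph{monotone} if it is nondecreasing in $x$, and
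$u(K*B,g_B(x))-u(K,x)$ is nonnegative when
$\overline B\cap\R\subset(-\infty,x)$ and nonpositive when
$\overline B\cap\R\subset(x,\infty)$.
\end{itemize}
\end{defn}

Any bounded continuous function of the marked domain that is a martingale
along the curve is an observable, by optional stopping. Crossing
probabilities are the typical monotone examples. One source of Lipschitz
bounds is the maximum principle. Suppose that $u$ is the value at $f_0(2i)$
of a uniformly bounded harmonic function whose boundary values change only
on the arc swept by the starting point. Then $u$ is Lipschitz, whatever
those boundary values are.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For a scale invariant Markov family $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is $\sle_\kappa$ for some $\kappa\in[0,\infty)$.
\item[(b)] $P$ has a nonconstant Lipschitz observable.
\item[(c)] $P$ has a nonconstant monotone observable which is
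$\alpha$-H\"older for every $\alpha<1$.
\end{enumerate}
\end{theorem}

No single exponent $\alpha<1$ suffices in (c) (Example~\ref{ex:linear}).
Continuity in the domain cannot be dropped, even if rotational invariance
is added (Example~\ref{ex:cont}).

A \emph{lattice model} consists of a class of marked domains, represented
by a set $\cU^\sharp\subset\cU$, and a random simple path from the starting
point to the target in each of them. The path is made of finitely many
segments of bounded length, called \emph{steps}. We require invariance
under a rank two lattice of translations. We also require the Markov
property: given some initial steps, the slit domain belongs to the class,
and the rest of the path has the law assigned to it. For $f\in\cU^\sharp$
the preimage of the path under $f$ is assumed to have infinite capacity,
and $Q_f$ denotes the law of its driving function.

The model is \emph{stable} if the following hold for every $f\in\cU$ and
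every sequence $\delta_n\to0$.
\begin{enumerate}
\item[(S1)] There are $f_n\in\cU^\sharp$ with $\delta_nf_n\to f$.
\item[(S2)] If $f_n,f_n'\in\cU^\sharp$ and both $\delta_nf_n$ and
$\delta_nf_n'$ tend to $f$, then $(Q_{f_n})$ is tight and the Prokhorov
distance between $Q_{f_n}$ and $Q_{f_n'}$ tends to zero.
\end{enumerate}
Stability compares domains only at the same mesh. We call $P$ the
\emph{limit along} $(\delta_n)$ if $Q_{f_n}\to P_f$ whenever
$\delta_nf_n\to f$. For a stable model, every sequence of meshes has a
subsequence along which the limit exists and is a Markov family
(Lemma~\ref{lem:limits}). A set of meshes $\{e^{-t}:t\in E\}$ has
\emph{logarithmic density zero} if $|E\cap[0,T]|=o(T)$.

\begin{theorem}\label{thm:lattice}
Suppose that every subsequential limit of a stable lattice model has an
observable as in (b) or (c) of Theorem~\ref{thm:main}. Then there is a set
of meshes of logarithmic density zero such that every limit along meshes
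outside this set is $\sle_\kappa$ for some $\kappa$. In particular, if the
model has a scaling limit, this limit is an $\sle_\kappa$.
\end{theorem}

If no scaling limit is assumed, $\kappa$ may depend on the subsequence.
The criterion of Sheffield and Sun converts the conclusion into uniform
convergence.

\begin{cor}\label{cor:uniform}
In Theorem~\ref{thm:lattice}, suppose that the model is invariant under
reversal of the path, and that the limit along $(\delta_n)$ is
$\sle_\kappa$ with $\kappa\le4$. If $\delta_nf_n\to f$, then the preimages
of the paths under $f_n$ converge in law to $\sle_\kappa$, uniformly in the
spherical metric modulo reparametrization.
\end{cor}

Finally, let $\mathbb T$ be a locally finite, doubly periodic triangulation
of the plane with straight edges. Color its vertices black or white
independently, with periodic probabilities in $[0,1]$. Assume the
\emph{box-crossing property}: all large rectangles of a given aspect ratio
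are crossed in each direction by each color with probability bounded below.
This covers critical site percolation on $\mathbb Z^2$, by adding a white
vertex to each face \cite{Kes}. To our knowledge the scaling limit of that
model is not known.

Give black and white vertices the values $1$ and $-1$, interpolate linearly
in each triangle, and call a point black if its value is nonnegative and
white otherwise. The interfaces form the zero set. A \emph{polygonal quad}
$Q$ is a Jordan polygon with four marked boundary points, its corners. Let
$\chi(Q)\in(0,1)$ be its conformal cross-ratio. Let $\pi_\delta(Q)$ be the
probability that a black path in $Q$ joins the first side to the third, at
mesh $\delta$.

\begin{theorem}\label{thm:perc}
Suppose that for all $\alpha<1$ and $\ep>0$ there is a constant $C$ such
that
\begin{equation}\label{eq:perc}
\limsup_{\delta\to0}|\pi_\delta(Q)-\pi_\delta(Q')|
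\le C\,|\chi(Q)-\chi(Q')|^\alpha
\end{equation}
whenever the polygonal quads $Q,Q'$ differ only in the position of one
corner and have cross-ratios in $[\ep,1-\ep]$. Then, outside a set of
meshes of logarithmic density zero, the percolation interface converges to
$\sle_6$ in every Carath\'eodory convergent sequence of marked lattice
polygons. The convergence holds for the driving functions and, after
mapping to $\HH$, for the curves in the uniform spherical metric.
\end{theorem}

The difference on the left of \eqref{eq:perc} corresponds to the event that
the interface started at the opposite corner exits through the arc between
the two positions. The difference of cross-ratios is comparable to the
harmonic measure of this arc, seen from the conformal center of the quad.
Cardy's formula implies \eqref{eq:perc} with $\alpha=1$, so the hypothesis
is also necessary for Cardy's formula.

\subsection{Outline of argument}

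\emph{Step 1: every domain can be placed anywhere.} A slit can nearly
enclose a chamber of any prescribed shape, leaving a small door. By
continuity and invariance, a curve started in the chamber behaves at first
as it would in a domain of that shape.

\emph{Step 2: drift moves the starting point for free.} Suppose that the
driving function drifts to the right in some domain. Put many small copies
of that domain along a boundary interval. Carry the starting point across
the interval by sliding it into each chamber in turn and making a run
there. The runs do not change the mean of $u$, and on average they cover a
fixed fraction $c$ of the interval. The whole increment of $u$ must
therefore come from sliding over a fraction $1-c$. This improves the
Lipschitz constant of $u$ by the factor $1-c$, which is impossible.
Iteration gives the H\"older statement.

\emph{Step 3: the diffusivity is constant.} Without drift, the driving
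function is a local martingale. In a domain where its diffusivity is
maximal, it must be a Brownian motion. A Brownian driving function builds
every chamber, approximately, with positive probability. So the diffusivity
is maximal in every domain.

\section{Counterexamples}\label{sec:ex}

The later sections do not depend on these examples.

\begin{ex}\label{ex:linear}
Let $T(x+iy)=x+i\Lambda y$ with $\Lambda>1$. In a marked domain $\Omega$,
take the image under $T$ of $\sle_2$ in $T^{-1}\Omega$. These laws have the
domain Markov property and are invariant under translations and dilations.

In the coordinate $f$ the curve is $q_f(\gamma)$, where $\gamma$ is
$\sle_2$ in $\HH$ and $q_f$ is a $\Lambda$-quasiconformal self-map of $\HH$
fixing $0,1,\infty$. The Beltrami coefficient of $q_f^{-1}$ is a constant
multiple of $\overline{f'}/f'$. Hence $q_f$ depends continuously on $f$,
uniformly in the spherical metric. Uniform convergence of simple curves to
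a simple curve implies convergence of the driving functions \cite{LMR}. We
therefore have a scale invariant Markov family.

Take $f_0(z)=z$ and $u(K,x)=g_{T^{-1}K}\circ T^{-1}\circ g_K^{-1}(x)$.
Along the curve, $u$ is the driving function of the underlying $\sle_2$. It
is a nonconstant monotone observable. It is $(1/\Lambda)$-H\"older, because
$u(K,\cdot)$ is the boundary function of a $\Lambda$-quasiconformal
self-map of $\HH$ which is locally bounded uniformly in $K$.

The family is not an $\sle$. In $\HH$, the probability of passing to the
right of $z$ is given by Schramm's formula \cite{Sch01} for $\kappa=2$,
evaluated at $T^{-1}z$. It vanishes like $(\arg z)^3$, which for
$\sle_\kappa$ forces $\kappa=2$. But it differs from the formula evaluated
at $z$.
\end{ex}

\begin{ex}\label{ex:cont}
Suppose that $1/(f(z)-b)=a(z+a')+o(1)$ as $z\to\infty$, for some complex
numbers $b,a'$ and $a\ne0$, and that $\ell=\imag a'\neq0$. Let $P_f$ be the
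law of a standard Brownian motion with drift $1/\ell$. For all other $f$,
let $P_f$ be Wiener measure.

The number $\ell$ is unchanged by the Loewner flow and by translations,
rotations and dilations. It is divided by $y$ when $f$ is replaced by
$f(y\,\cdot)$. So (i)--(iii) hold, together with scale and rotation
invariance. For $f_0(z)=1/(z+i)$, the function
$x-\frac12\operatorname{hcap}K$ is a nonconstant Lipschitz observable.
Only continuity in $f$ fails, and the family is not an $\sle$.
\end{ex}

\section{Driving functions without drift}\label{sec:mart}

For a Markov family $P$, with expectation $\E_f$ under $P_f$, define the
\emph{drift} and the \emph{diffusivity} by
\[
d_P(f)=\E_f[W_\tau],\qquad k_P(f)=\E_f[W_\tau^2]\big/\E_f[\tau].
\]
Both are jointly continuous in $(P,f)$. By (i),
\begin{equation}\label{eq:scaled}
\E_f[W_{\tau_y}]=y\,d_P(f(y\,\cdot)),\qquad
\E_f[W_{\tau_y}^2]=k_P(f(y\,\cdot))\,\E_f[\tau_y].
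\end{equation}

\subsection{Chambers}

Call $F\in\cU$ \emph{regular} if it extends to a univalent map into $\C$ on
a neighborhood of $\overline\HH$ in the Riemann sphere. Regular maps are
dense in $\cU$: precompose with M\"obius maps, tending to the identity,
that send $\HH$ onto discs with closure in $\HH$. A \emph{slit} $A$ is a
simple curve in $\HH$ starting from $0$. We write $x_A$ for the image of
its tip under $g_A$.

\begin{lem}\label{lem:chamber}
Let $F$ be regular with $\overline{F(\HH)}\subset\HH\cap D(0,r)$. There are
slits $A_n\subset D(0,r)$ and numbers $y_n\in(0,4r]$ such that
$g_{A_n}^{-1}(x_{A_n}+y_n\,\cdot)\to F$.
\end{lem}

\begin{proof}
Put $\Omega=F(\HH)$, $a=F(0)$ and $b=F(\infty)$. Let $A_n$ go from $0$ to
$b$ outside $\overline\Omega$, and then follow $\partial\Omega$ until it is
within $1/n$ of closing up at $b$. From there let it turn back inside
$\Omega$, staying within $1/n$ of the arc just drawn, and stop within $1/n$
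of $a$.

The domains $\HH\setminus A_n$ converge to $\Omega$ in the kernel sense
with respect to $F(i)$. So their Riemann maps from $\D$, normalized at
$F(i)$, converge. Fix a small $\rho>0$. For large $n$, the tip of $A_n$ and
the point $\infty$ are separated from $F(i)$ by crosscuts on the circles of
radius $\rho$ about $a$ and $b$. These crosscuts converge to the
corresponding crosscuts of $\Omega$. By the Beurling estimate their
preimages in $\D$ have diameter $O(\sqrt\rho)$. Hence the preimages of the
tip and of $\infty$ converge to those of $a$ and $b$.

After composing with convergent M\"obius maps, we obtain conformal maps
$F_n\colon\HH\to\HH\setminus A_n$ that send $0$ to the tip, fix $\infty$,
and converge to $F$. Such a map has the stated form. Since
$F_n(i)\in D(0,r)$ for large $n$, \eqref{eq:rad} gives $y_n\le4r$.
\end{proof}

\subsection{Constancy of the diffusivity}

\begin{lem}\label{lem:compare}
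Let $P$ be a Markov family with $d_P\equiv0$. Then $W$ is a local
martingale under every $P_f$. Suppose also that there are $s_n\to0$ such
that $k_P(f)\le\kappa$ whenever $\size f\in\{s_n\}$. Then $k_P\le\kappa$ on
all of $\cU$, and $\langle W\rangle_t-\kappa t$ is nonincreasing under
every $P_f$. The same holds with the inequalities reversed and
``nondecreasing'' in place of ``nonincreasing.''
\end{lem}

\begin{proof}
Let $T_R=R\wedge\inf\{t:|W_t|\ge R\}$ and fix $y_*>0$. Consider stopping
times $0=\sigma_0<\sigma_1<\cdots$, where $\sigma_{j+1}-\sigma_j$ is the
time $\tau_{y_j}$ for the path $W_{\sigma_j+\cdot}-W_{\sigma_j}$, and
$y_j\le y_*$ is determined by the past. We stop at the first
$\sigma_j\ge T_R$. Between consecutive times, $t$ changes by at most
$y_*^2$ and $W$ oscillates by at most $2y_*$.

First take $y_j=y_*$. The sequence passes $T_R$, since $W$ is continuous.
By \eqref{eq:scaled} and the strong Markov property, $W_{\sigma_j}$ is a
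bounded martingale. Round any two times up to the sequence, apply optional
stopping, and let $y_*\to0$. This shows that $W_{t\wedge T_R}$ is a
martingale.

Next let $f$ be bounded. The maps $f_t$ with $t\le T_R$ lie in a
deterministic compact subset of $\cU$. So for some $n$, the number $s=s_n$
satisfies $\size f_t(y_*\,\cdot)>s$ for all $t\le T_R$. On the other hand,
$\size f_t(y\,\cdot)\to0$ as $y\to0$, by the Koebe theorem and boundedness.
Let $y_j$ be the largest $y\le y_*$ with $\size f_{\sigma_j}(y\,\cdot)=s$.

This sequence also passes $T_R$. Otherwise $\sigma_j\uparrow\sigma\le T_R$,
and $y_j\to0$ by continuity of $W$. But some $y<y_*$ has
$\size f_\sigma(y\,\cdot)<s$, which forces $y_j\ge y$ for large $j$.

By \eqref{eq:scaled}, $W_{\sigma_j}^2-\kappa\sigma_j$ is a bounded
supermartingale. Letting $y_*\to0$ shows that $W_t^2-\kappa t$, stopped at
$T_R$, is a supermartingale. Stopping at $\tau\le T_2$ gives
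$k_P(f)\le\kappa$. Bounded maps are dense, so $k_P\le\kappa$ on $\cU$.

We can now repeat the argument for any $f$, with $y_j=y_*$. Thus
$W_t^2-\kappa t$ is a local supermartingale, which means that
$\langle W\rangle_t-\kappa t$ is nonincreasing. The reversed statement has
the same proof.
\end{proof}

\begin{ppn}\label{ppn:nodrift}
A tame Markov family with $d_P\equiv0$ is $\sle_\kappa$ for some
$\kappa\ge0$.
\end{ppn}

\begin{proof}
Let $\kappa=\sup_{\cU}k_P$. It is finite by tameness, since
$k_P(f)=k_{S_sP}(f/s)$ with $s=\size f$. If $\kappa=0$, then $W\equiv0$ by
Lemma~\ref{lem:compare}. Assume $\kappa>0$.

By the same lemma, the supremum is approached by maps with sizes $s_n\to0$.
Translate and rescale them, and pass to a subsequence. We obtain
$S_{s_n}P\to P'$ and $h\in\cU$ with
\[
d_{P'}\equiv0,\qquad k_{P'}\le\kappa,\qquad k_{P'}(h)=\kappa .
\]
Under $P'_h$, the process $\langle W\rangle_t-\kappa t$ is nonincreasing
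and has mean zero at time $\tau$. It therefore vanishes on $[0,\tau]$. So
up to time $\tau$, $W$ is $\sqrt\kappa$ times a Brownian motion.

Let $F$ be regular. We claim that
\begin{equation}\label{eq:allmax}
k_{P'}(sF)=\kappa\quad\text{for all sufficiently small }s .
\end{equation}
For small $s$, some translate $G$ of $sF$ has
$\overline{G(\HH)}\subset h(\HH\cap D(0,1/100))$. Apply
Lemma~\ref{lem:chamber} to $h^{-1}\circ G$. Let $w^m$ be the driving
function of $A_m$, defined on $[0,t_m]$. Each of $t_m$, $\sup|w^m|$ and
$y_m$ is less than $1/20$.

For $0<\ep<1/20$, the event that $|W-w^m|<\ep$ on $[0,t_m]$ has positive
$P'_h$-probability. On this event, the time $\tau_{y_m}$ for the path
shifted by $t_m$ elapses before $\tau$, whatever the continuation. Since
$\langle W\rangle_t=\kappa t$ up to $\tau$, the Markov property gives
$k_{P'}(h_{t_m}(y_m\,\cdot))=\kappa$ almost surely on the event. Let
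$\ep\to0$ and then $m\to\infty$. Continuity gives $k_{P'}(G)=\kappa$, which
proves \eqref{eq:allmax}.

The functions $k_{S_sP'}$, $s>0$, are equicontinuous, and
$\{f:f(i)=0,\ \size f=1\}$ is compact. Given $\ep>0$, apply
\eqref{eq:allmax} to a finite set of regular maps approximating this
compact set. We find $s$ such that $k_{P'}\ge\kappa-\ep$ at all maps of
size $s$. For large $n$ it follows that $k_P\ge\kappa-2\ep$ at all maps of
size $ss_n$. By Lemma~\ref{lem:compare}, $k_P\ge\kappa-2\ep$ everywhere.

Hence $k_P\equiv\kappa$, and $\langle W\rangle_t=\kappa t$ under every
$P_f$. L\'evy's characterization of Brownian motion completes the proof.
\end{proof}

\section{Vanishing of the drift}\label{sec:drift}

Call an integer $j\ge0$ \emph{$\eta$-bad} for $P$ if $|d_P(f)|\ge\eta$ for
some $f$ with $e^{-j-1}\le\size f\le e^{-j}$.

\begin{ppn}\label{ppn:bad}
Let $P$ be a tame Markov family and let $\eta>0$. If $P$ has an observable
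as in Theorem~\ref{thm:main}(b), then only finitely many integers are
$\eta$-bad. If it has one as in Theorem~\ref{thm:main}(c), then the
$\eta$-bad integers have lower density zero.
\end{ppn}

For an interval $I=[p,q]$ with midpoint $m_I$, write
\[
\Delta u(K,I)=u(K,q)-u(K,p),
\]
and call $\Delta u(K,I)/|I|$ the \emph{slope} of $(K,I)$. The pair $(K,I)$
is \emph{admissible} if $K$ and $g_K^{-1}(\HH\cap D(m_I,5|I|))$ have
closure in $\D$. Any compact interval in $(g_K(-1),g_K(1))$ can be cut into
finitely many admissible ones.

Let $(K,I)$ be admissible, and let $B$ be a hull in the disc with diameter
$I$. Let $I'\subset[g_B(p),g_B(q)]$ with $|I'|\le|I|/2$. Then $(K*B,I')$ is
admissible too. Indeed, \eqref{eq:rad} gives $|m_{I'}-m_I|\le|I|$ and
$|g_B^{-1}(z)-z|\le\frac32|I|$. We use this without further comment.

\subsection{Crossing an interval}

\begin{lem}\label{lem:cross}
Let $P$ be tame and $\eta>0$. There are constants $c\in(0,1)$ and
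$R,M,N_0<\infty$ with the following property. Let $u$ be an observable,
let $(K,I)$ be admissible with $I=[p,q]$, and let $N\ge N_0$ be an integer.
Suppose that $\Phi_K$ continues across $\R$ to a univalent function on
$D(m_I,M|I|)$, and that
\[
s:=\frac{|I|\,|\Phi_K'(m_I)|}{RN}\in[e^{-j-1},e^{-j}]
\quad\text{for some $\eta$-bad }j .
\]
Then there are random hulls $B^-,B^+,B_0,\dots,B_N$ and random intervals
$I_k\subset[g_{B_k}(p),g_{B_k}(q)]$ such that:
\begin{enumerate}
\item[(a)] each of these hulls $B$ has closure in the open disc with
diameter $I$, has height at most $|I|/N$, and satisfies
$|g_B(p)-p|,\ |g_B(q)-q|\le|I|\log(32N)/N$;
\item[(b)] $|I_k|\ge|I|/(16N)$ for all $k$, and
$\E\sum_k|I_k|\le(1-c)|I|$;
\item[(c)] $\displaystyle\E\sum_{k=0}^N\Delta u(K*B_k,I_k)
=\E\,u(K*B^+,g_{B^+}(q))-\E\,u(K*B^-,g_{B^-}(p))$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Choice of chambers.} Let $\cL$ be the closure of $\{S_sP:s>0\}$. Let
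$\cL_\eta$ be the compact set of $P'\in\cL$ for which $|d_{P'}(h)|\ge\eta$
for some $h$ with size in $[1/e,e]$. In the situation of the lemma,
$S_sP\in\cL_\eta$.

Let $P'\in\cL_\eta$ and $\theta\in[0,2\pi]$. Approximate $h$ by a regular
map, translate its image into $e^{i\theta}\HH$, and apply
Lemma~\ref{lem:chamber}. This gives a slit $A$ and a number $y_A>0$ such
that $F_A=g_A^{-1}(x_A+y_A\,\cdot)$ satisfies
\begin{equation}\label{eq:gadget}
|d_{P'}(e^{i\theta}F_A)|>\eta/2 .
\end{equation}
The condition is open in $(P',\theta)$, so a finite list of pairs $(A,y_A)$
serves for all $(P',\theta)$. By compactness, each $F_A$ has a neighborhood
$V_A$ in $\cU$ such that
\begin{equation}\label{eq:nbhd}
|d_{P'}(e^{i\theta}F)-d_{P'}(e^{i\theta}F_A)|<\eta/4
\quad\text{for all }F\in V_A,\ P'\in\cL,\ \theta\in[0,2\pi] .
\end{equation}
Choose $r$ so that $A$ and $g_A^{-1}(\HH\cap D(x_A,3y_A))$ lie in $D(0,r)$
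for every pair in the list. Implicit constants below depend only on the
list.

Now put $\theta=\arg\Phi_K'(m_I)$, and fix a pair $(A,y_A)$ that satisfies
\eqref{eq:gadget} for $P'=S_sP$. We assume first that the drift in
\eqref{eq:gadget} is positive.

\emph{A row of chambers.} Change coordinates by
$z\mapsto p+|I|z/(RN)$, so that $I=[0,RN]$. Write $\Phi$ for $\Phi_K$ in
the new coordinate. By the Koebe theorem,
\begin{equation}\label{eq:affine}
\Phi'=se^{i\theta}(1+O(1/M))\quad\text{on }D(RN/2,2RN).
\end{equation}
Let $c_k=(k-\frac12)R$ for $1\le k\le N$. A \emph{row} is a hull contained
in $\bigcup_kD(c_k,r)$.

We need one estimate. Let $B$ be any hull of height at most $r$ that misses
$D(x,R/8)$, where $x\in\R$. Then $g_B$ extends by reflection to a univalent
function on this disc. For $R$ large,
\begin{equation}\label{eq:koebe}
\frac{g_B(x+z)-g_B(x)}{g_B'(x)}=z+O(|z|^2/R)\quad(|z|\le R/16),
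\qquad g_B'(x)\ge\tfrac12 .
\end{equation}
The first statement is the Koebe theorem. For the second, take $z=4ri$ and
note that $\imag g_B(x+4ri)\ge3r$ by \eqref{eq:height}.

Let $B$ be a row whose part in $D(c_k,r)$ is exactly $c_k+A$. Then
$B-c_k=A*B'$, where the hull $B'$ has height at most $r$ and misses
$D(x_A,R/8)$, by \eqref{eq:rad} and \eqref{eq:height}. Put
\[
\xi=c_k+g_{B'}(x_A),\qquad y=g_{B'}'(x_A)\,y_A\ge y_A/2 .
\]
Thus $\xi$ is the image under $g_B$ of the tip of $c_k+A$. By
\eqref{eq:koebe}, for $z$ in a bounded subset of $\HH$,
\begin{equation}\label{eq:local}
g_B^{-1}(\xi+yz)=c_k+g_A^{-1}\bigl(x_A+y_Az+O(|z|^2/R)\bigr).
\end{equation}
Fix $R$ and $M$ large. Then \eqref{eq:affine} and \eqref{eq:local} show
that $\Phi\circ g_B^{-1}(\xi+y\,\cdot)$ is a translate of $se^{i\theta}F$
for some $F\in V_A$.

Consider a run of scale $y$ from the hull $B$ and the point $\xi$. By
\eqref{eq:local}, it enlarges $B$ only inside $D(c_k,r)$, so the result is
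again a row. By translation invariance, \eqref{eq:scaled},
\eqref{eq:gadget} and \eqref{eq:nbhd}, its mean displacement satisfies
\begin{equation}\label{eq:gain}
\E\,W_{\tau_y}=y\,d_{S_sP}(e^{i\theta}F)\ge\eta y_A/8 .
\end{equation}
This holds whatever the other $N-1$ discs contain.

\emph{The procedure.} Start with the row $B^-=B_0=\bigcup_k(c_k+A)$ and the
marked point $g_{B_0}(0)$. For $k=1,\dots,N$ in turn, do the following.
Keeping the hull $B_{k-1}$ fixed, slide the marked point to the right until
it reaches the image of the tip of $c_k+A$, and call the interval traversed
$I_{k-1}$. Then make the run described above, and call the new row $B_k$.
At the end, put $B^+=B_N$, slide the marked point to $g_{B_N}(RN)$, and
call the last interval $I_N$.

Each run preserves the conditional mean of $u$, and the slide along $I_k$
changes $u$ by $\Delta u(K*B_k,I_k)$. Summing the changes gives (c).

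Each slide covers the image of one of the real segments
$[c_k-R/2,c_k-3R/8]$ or $[c_k+3R/8,c_k+R/2]$. For any row $B$,
\eqref{eq:koebe} gives $g_B'\ge1/2$ on these segments. Hence
$|I_k|\ge R/16$, which is the first claim in (b).

For a row $B$ we have the representation
\[
g_B^{-1}(w)=w-\frac1\pi\int_\R\frac{\imag g_B^{-1}(t)}{w-t}\,dt ,
\]
where the boundary values $\imag g_B^{-1}(t)$ lie in $[0,r]$. Take
$w=g_B(RN)$. By the previous paragraph and \eqref{eq:rad}, the integrand
vanishes unless $R/16\le w-t\le2RN$. Therefore
\[
0\le g_B(RN)-RN\le(r/\pi)\log(32N).
\]
The same bound holds for $-g_B(0)$. This proves (a).

Finally, the lengths of the slides and the displacements of the runs add up
to $g_{B^+}(RN)-g_{B^-}(0)$. By \eqref{eq:gain},
\[
\E\sum_k|I_k|\le RN+r\log(32N)-N\eta y_A/8 .
\]
For $N_0$ large this proves (b), with $c=\eta\min_Ay_A/(16R)$.

If the drift in \eqref{eq:gadget} is negative, carry out the procedure from
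right to left. The initial row is then $B^+$ and the final row is $B^-$.
\end{proof}

\subsection{Proof of the main result}

Lemma~\ref{lem:cross} needs an analytic piece of boundary, which we create
as follows. Let $(K,I)$ be admissible with $I=[p,q]$. Let $E$ be the
rectangular hull of height $\ep|I|$ standing on the middle half of $I$. Let
$J$ be the middle quarter of $I$, that is, the concentric interval of
length $|I|/4$. As $\ep\to0$, the map $g_E^{-1}$ tends to the identity, and
\[
[g_E(p),g_E(q)]=J^-\cup J\cup J^+,\qquad
|J^\pm|=(\tfrac38+o(1))|I| ,
\]
where $J^\pm$ are the intervals on the two sides of $J$.

For small $\ep$, the map $g_E^{-1}$ sends $J$ into the interior of the top
side of $E$, so it extends across $J$ by reflection. Hence there is
$\rho(\ep)>0$ such that $\Phi_{K*E}=\Phi_K\circ g_E^{-1}$ continues
univalently to $D(x,\rho(\ep)|I|)$ for every $x\in J$. By scaling, the
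number $\rho(\ep)$ and the error $o(1)$ do not depend on $(K,I)$.

\begin{proof}[Proof of Proposition~\ref{ppn:bad}]
Let $c,R,M,N_0$ be as in Lemma~\ref{lem:cross}.

\emph{The Lipschitz case.} Let $L>0$ be the best Lipschitz constant of $u$.
After replacing $u$ by $-u$ if necessary, we can choose an admissible pair
$(K,I)$ with slope greater than $(1-c/10)L$. Add the rectangle $E$. By
continuity of $u$, as $\ep\to0$,
\[
\Delta u(K*E,J)\ge\Delta u(K,I)-L(|J^-|+|J^+|)-o(1)
\ge(\tfrac14-\tfrac c{10}-o(1))L|I| .
\]
So $(K*E,J)$ has slope at least $(1-c/2)L$ for some $\ep>0$. Cut $J$ into
short equal pieces, and let $I'$ be a piece of maximal slope. Put $K'=K*E$.
Then $(K',I')$ is admissible, has slope at least $(1-c/2)L$, and satisfies
the univalence hypothesis of Lemma~\ref{lem:cross}.

Suppose that infinitely many integers are $\eta$-bad. Then the lemma
applies to $(K',I')$ for arbitrarily large $N$. By (b), the left side of
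(c) is at most $(1-c)L|I'|$. By (a) and the continuity of $u$, the right
side tends to $\Delta u(K',I')\ge(1-c/2)L|I'|$. This is a contradiction.

\emph{The monotone case.} Suppose that the $\eta$-bad integers have
positive lower density. For an admissible pair put
\[
\Gamma(K,I)=|\Phi_K'(m_I+i|I|)|,\qquad
t(K,I)=-\log\bigl(|I|\,\Gamma(K,I)\bigr).
\]
Let $B$ be a hull in the disc with diameter $I$, and let
$I'\subset[g_B(p),g_B(q)]$ with $|I'|\ge\ell|I|$. Then
\begin{equation}\label{eq:Gamma}
|\log\Gamma(K*B,I')-\log\Gamma(K,I)|\le C(\ell).
\end{equation}
To see this, use the Koebe theorem to compare both derivatives with the
derivatives at $m_I+10i|I|$. Near that point $g_B^{-1}$ has bounded
distortion, by \eqref{eq:rad}.

We claim that there is a constant $C$ with the following property. If
$(K,I)$ is admissible with slope $\sigma>0$, then there is an admissible
pair $(K',I')$ with slope at least $(1+c/8)\sigma$ such that
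\begin{equation}\label{eq:step}
\log\Gamma(K',I')\le\log\Gamma(K,I)+C,\qquad
\beta(t(K',I'))\le\beta(t(K,I))+C .
\end{equation}
Here $\beta(t)$ is the number of $\eta$-bad integers not exceeding $t$.

Add the rectangle $E$, with $\ep$ small and depending only on $c$. It lies
to the right of $p$ and to the left of $q$. Monotonicity therefore gives
\[
\Delta u(K*E,J^-\cup J\cup J^+)\ge\sigma|I| .
\]

Suppose first that $(K*E,J)$ has slope less than $(1-c/2)\sigma$. Then the
increments over $J^-$ and $J^+$ add up to at least
$(\frac34+\frac c8)\sigma|I|$. For $\ep$ small, one of these intervals has
slope at least $(1+c/8)\sigma$. We take it as $I'$, with $K'=K*E$. By
\eqref{eq:Gamma}, both $\log\Gamma$ and $t$ change by a bounded amount, so
\eqref{eq:step} holds.

Suppose next that $(K*E,J)$ has slope at least $(1-c/2)\sigma$. By
\eqref{eq:Gamma} and the Koebe theorem, $|\Phi_{K*E}'|$ is comparable to
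$\Gamma(K,I)$ within distance $\rho(\ep)|I|/2$ of $J$. In particular, the
image of $J$ has length comparable to $e^{-t(K,I)}$.

Let $j$ be the least $\eta$-bad integer with $j\ge t(K,I)+C_1$. Cut $J$
into pieces whose images have equal length, as close as possible to
$RN_0e^{-j-1/2}$. If the constant $C_1$ is large, every piece satisfies the
hypotheses of Lemma~\ref{lem:cross} with $N=N_0$. Apply the lemma to a
piece $J_1$ of maximal slope.

By monotonicity, the right side of (c) is at least
$\Delta u(K*E,J_1)\ge(1-c/2)\sigma|J_1|$. By (b), some realization of some
pair $(K*E*B_k,I_k)$ has slope at least
\[
\frac{1-c/2}{1-c}\,\sigma\ge(1+c/2)\sigma .
\]
Let $K'=K*E*B_k$. Cut $I_k$ into four equal parts and let $I'$ be a part of
maximal slope. Then $|J_1|/(64N_0)\le|I'|\le|J_1|/2$, so $(K',I')$ is
admissible. By \eqref{eq:Gamma}, $\Gamma(K',I')$ is comparable to
$\Gamma(K,I)$, and $t(K',I')=j+O(1)$. The minimality of $j$ now gives
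\eqref{eq:step}, and the claim is proved.

Start from any admissible pair with slope $\sigma_0>0$, and apply the claim
repeatedly to obtain pairs $(K_n,I_n)$. Then $\beta(t(K_n,I_n))=O(n)$.
Since the bad integers have positive lower density, $t(K_n,I_n)\le C_2n$
for $n\ge1$. Hence
\[
-\log|I_n|=t(K_n,I_n)+\log\Gamma(K_n,I_n)\le C_3n .
\]
If $u$ is $\alpha$-H\"older, we obtain
\[
(1+c/8)^n\sigma_0\le C_\alpha|I_n|^{\alpha-1}
\le C_\alpha e^{(1-\alpha)C_3n}\quad\text{for all }n\ge1 .
\]
This fails for $\alpha$ close to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\sle_\kappa$, the function $u(K,x)=x$ is a nonconstant, monotone,
Lipschitz observable. So (a) implies (b) and (c).

Conversely, assume (b) or (c). If $|d_P(f)|=\eta>0$ for some $f$, then
scale invariance makes every integer $j\ge0$ $\eta$-bad. This contradicts
Proposition~\ref{ppn:bad}. Hence $d_P\equiv0$, and
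Proposition~\ref{ppn:nodrift} gives (a).
\end{proof}

\section{Extension to lattice curves}\label{sec:lattice}

\begin{lem}\label{lem:limits}
For a stable lattice model, every sequence $\delta_n\to0$ has a subsequence
along which the limit exists. Every such limit is a tame Markov family.
\end{lem}

\begin{proof}
Condition (S2) implies asymptotic equicontinuity. For each $f\in\cU$ and
$\ep>0$, there are a neighborhood $V$ of $f$ and $\delta_0>0$ such that
$Q_{f'}$ and $Q_{f''}$ are within $\ep$ whenever $\delta<\delta_0$ and
$\delta f',\delta f''\in V$. Otherwise we could choose sequences violating
(S2).

Tightness and a diagonal argument over a countable dense subset of $\cU$
now give a subsequential limit $P$, continuous in $f$. The same facts show
that the set of all subsequential limits is equicontinuous and pointwise
relatively compact. It is therefore relatively compact. It contains $S_sP$,
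which is the limit along $\delta_n/s$. So $P$ is tame.

Property (i) is inherited from the model. Property (ii) follows because the
rescaled lattices of translations become dense.

For (iii), let $\delta_nf_n\to f$ and fix $t$. Let $\sigma_n\ge t$ be the
first capacity time at which a step ends. The maps $(\delta_nf_n)_t$ are
tight in $\cU$, and the rest of the current step has length $O(\delta_n)$.
By the Beurling estimate its preimage has small diameter, so
$\sigma_n\to t$ in probability. Given the past, the driving function after
$\sigma_n$ has law $Q_{(f_n)_{\sigma_n}}$. In a coupling where the driving
functions converge almost surely, this law converges to $P_{f_t}$. This
proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $Z_\eta$ be the set of positive integers $n$ such that
$|\int W_\tau\,dQ_f|\ge\eta$ for some $f\in\cU^\sharp$ with
$e^{n-1}\le\size f\le e^n$. We show that $Z_\eta$ has density zero.

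Suppose that its upper density exceeds $\vartheta>0$. Then for every $m$
there are arbitrarily large $n$ such that
\[
|Z_\eta\cap(n-l,n]|\ge\vartheta l\quad\text{for }1\le l\le m .
\]
Indeed, otherwise every long initial segment of the integers could be cut,
from the top down, into blocks of density less than $\vartheta$ and a
bounded remainder.

Choose such integers $n_m\to\infty$. Pass to a subsequence along which the
limit $P$ along $e^{-n_m}$ exists and the sets
$\{j\ge0:n_m-j\in Z_\eta\}$ converge pointwise to a set $Z$. Then $Z$ has
lower density at least $\vartheta$.

Every $j\in Z$ is $\eta$-bad for $P$. To see this, take maps witnessing
$n_m-j\in Z_\eta$. After lattice translations and multiplication by
$e^{-n_m}$, they have a subsequential limit $f$ with size in
$[e^{-j-1},e^{-j}]$, and $|d_P(f)|\ge\eta$. This contradicts
Proposition~\ref{ppn:bad}.

So for each $l$, the set of real $t$ within distance $l$ of $Z_{1/l}$ has
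density zero. Let $E$ agree with this set on $[T_l,T_{l+1})$. If $T_l$
grows fast enough, $E$ has density zero. Any limit along meshes $e^{-t_n}$
with $t_n\notin E$ has zero drift at every $f\in\cU$. By
Proposition~\ref{ppn:nodrift}, it is an $\sle_\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
The reversed path is the path of the model in the marked domain
$f_n(-1/z)$, and $\delta_nf_n(-1/z)\to f(-1/z)$. So the forward and the
reverse driving functions both converge in law to that of $\sle_\kappa$.
For simple curves and $\kappa\le4$, this implies uniform convergence in law
\cite[Corollary 1.8]{ShSu}.
\end{proof}

\section{Application to percolation}\label{sec:perc}

Take a polygon bounded by a simple cycle of $\mathbb T$, with the midpoints
of two of its edges marked. Impose the color black on the left boundary arc
and white on the right arc. An interface then joins the marked points. We
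also allow these polygons to be slit by an initial part of an interface.
The colors of the endpoints of the edges it crosses are then imposed as
well. This defines a lattice model, and (S1) holds because regular maps are
dense.

We use two consequences of the box-crossing property. First, a
monochromatic path crosses an annulus with radii $1\le r<R$ with
probability at most $C(r/R)^\lambda$, for some $\lambda>0$. Second, the
interfaces satisfy the crossing condition of Kemppainen and Smirnov, by the
argument for the triangular lattice in \cite[Section 4]{KS}. Their
Theorem 1.5 and Corollary 1.7 then give the following. For any
$f_n\in\cU^\sharp$, the preimages of the interfaces under $f_n$ are tight,
both modulo reparametrization and in the capacity parametrization. So are
their driving functions. Convergence in one of these senses implies
convergence in the others, and the limiting curve is driven by the limiting
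driving function.

\subsection{Continuity of crossing events}

A \emph{test quad} is a homeomorphism $\Psi$ from $[0,1]^2$ onto the
closure of a bounded Jordan domain in $\HH$, with $\Psi(0,0)=0$. We require
that it maps the left side into $(-\infty,0]$, the bottom side into
$[0,\infty)$, and all other points into $\HH$.

Let $\delta_nf_n\to f$, and let the test quads $\Psi_n$ converge uniformly
to the test quad $\Psi$. Let $H_n$ be the event that the preimage of the
interface under $f_n$ reaches the right side of $\Psi_n$ before the top
side. Let $C_n(\ep,\ep')$ be the event that, at mesh $\delta_n$ and with no
imposed colors, there is a black left-to-right crossing of
\[
f\circ\Psi([\ep,1-\ep]\times[\ep',1-\ep']).
\]
The next lemma is a version for rough boundaries of the continuity estimate
of Schramm and Smirnov \cite[Appendix A]{SSm}, and uses the same lowest
crossing argument.

\begin{lem}\label{lem:quad}
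$\displaystyle\lim_{\ep,\ep'\to0}\ \limsup_{n\to\infty}\
\PP\bigl(H_n\,\triangle\,C_n(\ep,\ep')\bigr)=0$.
\end{lem}

\begin{proof}
Pull the coloring, including the imposed colors, back to the square by
$\delta_nf_n\circ\Psi_n$. We measure distances in the square, and begin
with two observations.

(1) By the Beurling estimate, a path whose image has small spherical
diameter has small diameter, uniformly in $n$. Every point is joined within
its triangle, by a segment of its own color, to a vertex of that color. We
say that the point \emph{uses} this vertex. It follows that a point using
an imposed black vertex is within $o(1)$ of the left side. Likewise, a
point using an imposed white vertex is within $o(1)$ of the bottom side.

(2) Fix $\rho>0$ and a point $z$ of the square. Consider the event that a
monochromatic path, using no imposed vertex, goes from the
$\ep$-neighborhood of $z$ to distance $\rho$. Its probability tends to zero
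as $n\to\infty$ and then $\ep\to0$, uniformly in $z$. Indeed, by the
length--area lemma \cite[Section 2.2]{Pom}, every such path meets a
deterministic arc whose image has spherical length $o_\ep(1)$. By (1), the
image of the path has spherical diameter at least $c(\rho)$. So the image
crosses a deterministic annulus whose modulus tends to infinity.

For a rectangle $S\subset[0,1]^2$, let $G(S)$ be the event that it has a
black left-to-right crossing. Put $\ep_0=2\max(\ep,\ep')$. For large $n$,
both $H_n$ and $C_n(\ep,\ep')$ contain $G([0,1]\times[\ep_0,1-\ep_0])$ and
are contained in $G([\ep_0,1-\ep_0]\times[0,1])$. It is therefore enough to
show that moving one side by $\ep_0$ changes $G$ with small probability.

Let $S'\subset S$ be obtained by moving the right side inward by $\ep_0$.
Explore the white points connected to the bottom side within $S'$. On
$G(S')$, this reveals the lowest black crossing and its right endpoint $z$.
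If $z$ is within $\rho$ of a corner of $S'$, a black path goes from the
$\rho$-neighborhood of this corner to distance $1/2$. By (1) and (2), this
has probability $o_\rho(1)$.

Suppose that $z$ is not near a corner and that $G(S)$ fails. Then a white
path goes from the top to the bottom of $S$. It must meet the horizontal
segment from $z$ to the right side of $S$. Before its first meeting, it
travels from distance $\rho/2$ to distance $2\ep_0$ from $z$, above the
lowest crossing and this segment.

By (1), this portion uses no imposed vertex. It uses no explored vertex
either. Otherwise a white arc of diameter $o(1)$ would join it to an
explored white point, and this arc would have to cross the black crossing
or the segment. By independence and (2), the conditional probability of
such a path tends to zero with $\ep_0$, for fixed $\rho$. Now let
$\rho\to0$.

The left side is treated in the same way. In that case $S'$ is at distance
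$\ep_0$ from the left side of the square, so its black crossings use no
imposed vertex. For the top and bottom sides, exchange the colors and use
planar duality.
\end{proof}

\begin{lem}\label{lem:stable}
The percolation model is stable.
\end{lem}

\begin{proof}
Let $\delta_nf_n$ and $\delta_nf_n'$ tend to $f$, and use the same random
colors in both domains. Let $(\gamma,\gamma')$ be a joint subsequential
limit of the two preimage curves, in the capacity parametrization, with
hulls $L_t,L_t'$. It suffices to show that $L_t=L_t'$ for all $t$.

Consider Jordan domains $U\subset\HH$ bounded by a real interval around $0$
and a polygonal crosscut with rational vertices. We include the open
interval in $U$. For any corner chosen on the crosscut,
Lemma~\ref{lem:quad} shows that the events $H_n$ for the two curves agree
with probability tending to one. So the first hitting points of the
crosscut are asymptotically equal. In the limit, almost surely, for every
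such $U$ there are times $s,s'$ such that
\begin{equation}\label{eq:exit}
\gamma[0,s]\cup\gamma'[0,s']\subset\overline U,\qquad
\gamma(s)=\gamma'(s')\in\overline U\setminus U .
\end{equation}

Suppose that $L_t\neq L_t'$. These hulls have equal capacity, so neither
contains the other. Choose a domain $U_0\supset\gamma[0,t]$ of the above
type, and a time $t'<t$, such that $\gamma'(t')\notin\overline{U_0}$. Since
$L'_{t'}$ does not contain $L_t$, we can also choose
$U_1\supset\gamma'[0,t']$ with $\gamma[0,t]\not\subset\overline{U_1}$.

Apply \eqref{eq:exit} to the component $U$ of $U_0\cap U_1$ that contains
$0$. Then $s<t$ and $s'<t'$. So the point $\gamma(s)=\gamma'(s')$ lies in
$U_0\cap U_1$. A point of $\overline U$ with this property lies in $U$,
which contradicts \eqref{eq:exit}.
\end{proof}

\subsection{The crossing observable}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Let $P$ be the limit along $(\delta_n)$. After passing to a subsequence, we
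may assume that $\pi_{\delta_n}(Q)$ converges for every polygonal quad with
rational vertices and corners. We construct an observable of $P$.

Take $f_0(z)=z$ and $R_0\in(1,2)$. For $(K,x)\in\Sigma$, let $Q(K,x)$ be
the domain $(\HH\cap D(0,R_0))\setminus K$ with corners $-R_0$,
$g_K^{-1}(x)$, $R_0$ and $iR_0$. Its image under $g_K-x$ can be
parametrized as a test quad that depends continuously on $(K,x)$. Choose
$\delta_nf_n\to f_{K,x}$ and put
\[
u(K,x)=\lim_n\PP(H_n)
=\lim_{\ep,\ep'\to0}\ \limsup_n\ \PP(C_n(\ep,\ep')) .
\]
The limits exist and agree by Lemma~\ref{lem:quad}, because the crossing
event of a rational polygon can be placed between two of the events $C_n$.

The lemma allows arbitrary approximating sequences $f_n$ and $\Psi_n$. A
diagonal argument therefore shows that $u$ is continuous. Next, condition
on the interface up to the end of the step in progress at time $\tau_y$.
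The conditional probability of $H_n$ is the probability of the same kind of
event in the slit domain. By the lemma it converges in law to $u(K',x')$,
where $(K',x')$ is the result of a run of scale $y$. Taking expectations
shows that $u$ is an observable.

\emph{Monotonicity.} Move the second corner to the right, or add a hull
along the first side. Every crossing of the old quad then contains a
crossing of the new one. More precisely, for given $\ep>0$ and sufficiently
small $\ep'$, the event $C_n(\ep',\ep)$ for the old quad implies
$C_n(\ep,\ep')$ for the new quad. So $u$ does not decrease. Adding a hull
along the second side has the opposite effect, by the same argument for
white crossings.

\emph{Nonconstancy.} The box-crossing property bounds $u(\varnothing,0)$
below, uniformly in $R_0$. If $R_0$ is close to $1$ and $x$ is close to
$-1$, the first side is short, and $u(\varnothing,x)$ is small by the
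annulus estimate. We fix $R_0$ accordingly.

\emph{H\"older continuity.} The domain $g_K(Q(K,x))$, doubled across $\R$,
has bounded diameter and contains a neighborhood of fixed radius of
$[g_K(-1),g_K(1)]$. By the Koebe theorem and normality of the maps $g_K$
outside $\overline\D$, the cross-ratio $\chi(Q(K,x))$ stays in a compact
subset of $(0,1)$ and is Lipschitz in $x$, uniformly in $K$.

Given $x$ and $x'$, map $\D$ conformally onto the common domain of $Q(K,x)$
and $Q(K,x')$. Approximate the image of a slightly smaller concentric disc
by a polygon, and place the corners near the corresponding radii. This
gives two polygonal quads that differ in one corner. As the approximation
improves, their cross-ratios tend to those of $Q(K,x)$ and $Q(K,x')$. By
Lemma~\ref{lem:quad}, their limiting crossing probabilities tend to
$u(K,x)$ and $u(K,x')$. Hence \eqref{eq:perc} shows that $u$ is
$\alpha$-H\"older for every $\alpha<1$.

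By Lemma~\ref{lem:stable} and Theorem~\ref{thm:lattice}, every limit along
meshes outside a set of logarithmic density zero is an $\sle_\kappa$. It
remains to identify $\kappa$.

Let $A=\HH\cap\overline{D(3,1)}$. Approximate $\HH$ and $\HH\setminus A$ by
lattice polygons that coincide near $0$ and whose boundaries converge
uniformly in the spherical metric. The two interfaces coincide until they
leave a neighborhood of $0$. So the image of $\sle_\kappa$ under
$g_A-g_A(0)$ is initially an $\sle_\kappa$, up to a time change.

By \cite[Section 5]{LSW03}, the driving function of this image has drift
$(\kappa/2-3)h_t''(W_t)\,dt$, where the conformal maps $h_t$ depend
continuously on $t$ and $h_0=g_A$. Since $g_A''(0)\ne0$, we get $\kappa=6$.
Thus the driving functions converge to that of $\sle_6$ along the remaining
meshes. Convergence of the curves follows from the results of \cite{KS}
quoted above.
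\end{proof}

\end{document}
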